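# Ballistic Motion and Homogenization of Reflected $G$-Brownian Motion in Random Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that reflection turns an arbitrarily small uncertainty on the covariance of a Brownian motion into an uncertainty on its velocity. If the normals to the boundary of a domain span the space uniformly, reflected $G$-Brownian motion can cross the domain in an expected time proportional to the inner distance. In stationary ergodic domains satisfying moment bounds, such as thickened percolation clusters, we prove a quenched functional law of large numbers. The limit is a maximal distribution on a deterministic convex set of velocities whose interior contains the origin. As a consequence, the Neumann problem for the $G$-heat equation homogenizes to a coercive first order Hamilton–Jacobi equation.

**AMS subject classification:** 60H10, 60K37, 35B27.

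## 1 Introduction

Under a single probability measure, Brownian motion with normal reflection is well understood. It was constructed by Tanaka [T] in convex domains, and by Lions and Sznitman [LSz] and Saisho [S] in non-convex ones. The process is reversible, and in stationary random domains it satisfies an invariance principle (cf. Osada and Saitoh [OS], and Berger and Biskup [BB] for random walks on percolation clusters). In particular, the walls do not give it a velocity.

Peng [P] introduced $G$-Brownian motion to describe a martingale whose covariance is only known to lie in a set $\Sigma$ of matrices. Lin [L] solved scalar reflected equations driven by this process. Lin and Soumana Hima [LH] treated non-convex multidimensional domains, and Li [Li] nonlinear constraints. These are well-posedness results on a finite horizon. They do not tell how strongly the constrained process depends on the unknown model in the long run. Without reflection the dependence is mild, since the displacement is of order $\sqrt t$ under every model.

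Our aim is to answer this question for the reflected $G$-Brownian motion in a domain $D\subset\mathbb R^d$, $d\ge2$, with inward unit normal $\nu$:
$$
X_t=x+B_t+K_t\in\overline D,\qquad K_t=\int_0^t\nu(X_s)\,d|K|_s,\qquad |K|_t=\int_0^t\mathbf 1_{\partial D}(X_s)\,d|K|_s. \tag{1.1}
$$
Let $\Sigma$ be any convex compact neighbourhood of the identity consisting of positive definite matrices, however small. We prove two results.

The first is deterministic (Theorem 4.2). If the normals to $\partial D$ span $\mathbb R^d$ uniformly near every point, then the least expected time needed to go from $x$ to a small ball around $y$ is comparable to the inner distance. The global shape of $D$ is arbitrary.

The second concerns stationary ergodic random domains, under moment conditions and with no mixing assumption (Theorem 5.6). There is a deterministic compact convex set $V$, with $0$ in its interior, such that for almost every $D$,
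$$
\lim_{t\to\infty}\bar{\mathbb E}\big[\varphi(X_t/t)\big]=\max_{v\in V}\varphi(v),\qquad \varphi\in C_b(\mathbb R^d).
$$
The convergence also holds for whole paths. In analytic terms, the problem
$$
\partial_tu^\varepsilon=\varepsilon\,G(D^2u^\varepsilon)\ \text{ in }\varepsilon D,\qquad \partial_\nu u^\varepsilon=0\ \text{ on }\partial(\varepsilon D), \tag{1.2}
$$
homogenizes to $\partial_tu=H(\nabla u)$, where $H(p)=\max_{v\in V}p\cdot v\ge c|p|$. For uniformly spread bounded obstacles the condition on $\Sigma$ can be made exact. Among sets $\Sigma$ with the identity in their relative interior, ballistic motion occurs if and only if $\Sigma$ contains a matrix that is not a multiple of the identity.

Let us compare these results with earlier work on homogenization. In periodic media, it is classical that a non-reversible diffusion may have an effective drift, found from a cell problem on the torus [BLP]. Lee and Yoo [LY] studied non-divergence equations with Neumann conditions on periodic holes, and obtained a second order limit under a compatibility condition. Caffarelli, Souganidis and Wang [CSW] homogenized fully nonlinear equations in random media without holes, again with a second order limit. First order limits in random media were obtained in [KRV, LSo, AS, AT], and on continuum percolation clusters by Bazaes, Mielke and Mukherjee (see [BMM]). Those works start from a Hamiltonian that grows in the gradient, whereas (1.2) has no gradient term. Closest in spirit is the work of Cardaliaguet and Souganidis [CS] on a first order equation from combustion, where a reachability estimate replaces coercivity.

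The main new point is that (1.2) is coercive in a hidden way. If the normals span the space, the Neumann condition forces $\int|\nabla f|\le C\int|D^2f|$ locally. The uncertainty contributes a term of size $\delta|D^2f|$ to the Bellman operator, while the Laplacian can be integrated by parts. Against a slowly varying weight, the first term dominates the second for every $\delta>0$. The passage from this estimate to the shape theorem follows the subadditive method of first passage percolation and of the metric problem [B, KRV, AS, AT]. We also borrow the reflection coupling of Lindvall and Rogers [LR] and Ehrenpreis's proof of Hartogs' theorem [E].

The paper is organized as follows. Section 2 fixes the framework and defines the travel times. Section 3 proves the gradient estimates. Section 4 studies a fixed domain, and Section 5 contains the main results for random domains.

## 2 $G$-Brownian motion, reflection and travel times

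### 2.1 $G$-Brownian motion and $G$-capacity

Let $\mathbb S^d$ be the space of symmetric matrices, with the inner product $A:A'=\operatorname{tr}(AA')$. We set $G(A)=\frac12\max_{a\in\Sigma}a:A$ and always assume:

**(A1)** The set $\Sigma\subset\mathbb S^d$ is compact and convex, $\lambda I\le a\le\Lambda I$ on $\Sigma$ for some $\lambda>0$, and $I$ lies in the relative interior of $\Sigma$.

Let $\mathcal A$ be the linear span of $\Sigma-I$ and $\Pi$ the orthogonal projection onto $\mathcal A$. Fix $\delta\in(0,\frac12]$ such that $I+A\in\Sigma$ whenever $A\in\mathcal A$ and $|A|\le\delta$. We call $G$ *isotropic* if $\mathcal A\subset\mathbb RI$. The set $\Sigma$ has non-empty interior exactly when $\mathcal A=\mathbb S^d$.

A continuous martingale on some filtered probability space is *admissible* if it starts from $0$ and its quadratic covariation has a density with values in $\Sigma$. Let $\mathcal P$ be the set of laws of admissible martingales on $\Omega=C_0([0,\infty);\mathbb R^d)$, and let $B$ be the canonical process. We write
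$$
\bar{\mathbb E}[\xi]=\sup_{P\in\mathcal P}E^P[\xi],\qquad \bar C(A)=\sup_{P\in\mathcal P}P(A).
$$
The set $\mathcal P$ is weakly compact, and $\bar{\mathbb E}$ extends the $G$-expectation [DHP, DNS]. Moreover, $\mathcal P$ is stable under conditioning and pasting at stopping times [SV, Sections 1.2 and 6.1].

### 2.2 Reflected $G$-Brownian motion

We also always assume:

**(A2)** The set $D$ is open and connected, with $C^\infty$ boundary. At each boundary point it has an interior and an exterior tangent ball of radius $r_0$.

Then the Skorokhod problem (1.1) has a unique solution for every continuous path, and this solution depends continuously on the path and the starting point [S, Theorem 4.1]. We denote it by $X$ or $X^x$. It is the reflected $G$-Brownian motion of [L, LH].

Open balls are denoted by $U(x,s)$. The inner distance $d_D(x,y)$ is the least length of a path from $x$ to $y$ in $\overline D$. The positive constants $c,C$ may change from line to line. They depend only on $d$, $r_0$, $\Sigma$, and on the constant $R_0$ when it appears in the hypotheses. We fix $r\in(0,1)$, sufficiently small in terms of $d,r_0,\Sigma$. A point of $D$ is *deep* if its distance to $\partial D$ is at least $r$.

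**Lemma 2.1.** *Let $X$ solve (1.1) for an admissible martingale $B$.*

1. *There is an increasing process $M^*$ such that $\sup_{s\le t}|X_s-x|\le r/4+Ct+M_t^*$, and $E[(M^*_\sigma)^q]\le C_qE[\sigma^{q/2}]$ for all stopping times $\sigma$ and $q\ge1$.*
2. *The first time at which $X$ is deep has expectation at most $C$.*

**Proof:** Let $\varrho=\operatorname{dist}(\cdot,\partial D)$ and $a_t=d\langle B\rangle_t/dt$. Choose a function $\psi$ of $\varrho$ with $0\le\psi\le r/4$, $\partial_\nu\psi=1$, and bounded first and second derivatives. By Itô's formula,
$$
|K|_t=\psi(X_t)-\psi(x)-\int_0^t\nabla\psi(X_s)\cdot dB_s-\frac12\int_0^ta_s:D^2\psi(X_s)\,ds.
$$
The BDG inequality gives (1). On $\{\varrho<r\}$ we have $\frac12a:D^2(\varrho^2)=a\nabla\varrho\cdot\nabla\varrho+\varrho\,a:D^2\varrho\ge\lambda/2$, and $\partial_\nu(\varrho^2)=0$ on $\partial D$. Itô's formula for $\varrho^2(X)$ gives (2). □

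The next lemma is the coupling of [LR], written for an adapted covariance.

**Lemma 2.2.** *There is $\rho\in(0,r/4)$ with the following property. For every admissible $B$ and every vector $e$ with $|e|\le\rho$, there are an admissible $B'$ in the same filtration and a bounded stopping time $\sigma$ such that $|B|,|B'|\le r/4$ on $[0,\sigma]$ and $P(e+B'_\sigma=B_\sigma)\ge\frac12$.*

**Proof:** We may assume $e\ne0$. With $p=e/|e|$, set
$$
dB'_t=dB_t-2p\,\frac{a_t^{-1}p\cdot dB_t}{a_t^{-1}p\cdot p}.
$$
A direct computation gives $\langle B'\rangle=\langle B\rangle$. Moreover $e+B'-B=Np$, where $N$ is a scalar martingale with $N_0=|e|$ and $d\langle N\rangle_t\ge4\lambda\,dt$.

Choose $t_0$ so small that $|B|,|B'|<r/4$ on $[0,t_0]$ with probability at least $\frac34$. Then choose $\rho$ so small that $N$ vanishes before $t_0$ with probability at least $\frac34$. Stop when $N=0$, when $|B|\vee|B'|=r/4$, or at $t_0$, whichever comes first. □

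### 2.3 Travel times

**Definition 2.3.** For $x,y\in\overline D$, let $S(y)=\{w\in\overline D:|w-y|\le\rho\}$, and let $\tau_y$ be the hitting time of $S(y)$ by $X^x$. The *travel time* from $x$ to $y$ is
$$
m(x,y)=\inf_{P\in\mathcal P}E^P[\tau_y].
$$

The map $(x,P)\mapsto E^P[\tau_y]$ is lower semicontinuous and $\mathcal P$ is compact. Hence $m(\cdot,y)$ is lower semicontinuous, and an optimal $P$ can be chosen as a Borel function of $x$ [BS, Proposition 7.33].

Pasting such a measure at a finite stopping time $\sigma$ shows that, for every admissible martingale,
$$
m(x,y)\le E[\sigma+m(X_\sigma,y)]. \tag{2.1}
$$
Conditioning shows that, if $P$ is optimal, $m(x,y)<\infty$ and $\sigma\le\tau_y$, then
$$
m(x,y)\ge E^P[\sigma+m(X_\sigma,y)]. \tag{2.2}
$$
Taking $\sigma=\tau_w$ in (2.1), we get
$$
m(x,y)\le m(x,w)+\sup_{w'\in S(w)}m(w',y). \tag{2.3}
$$

## 3 Gradient estimates under the Neumann condition

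### 3.1 Local estimates

For $x\in\overline D$, let $Q_x=D\cap U(x,r)$, and let $(g)_x$ be the mean of $g$ on $Q_x$. As $r$ is small, $Q_x$ is star-shaped with respect to a ball of radius $r/8$. Its inner diameter is therefore at most $4r$, and the $L^1$ Poincaré and trace inequalities hold on it with uniform constants. Also $|Q_x\cap Q_{x'}|\ge c$ if $|x-x'|\le r/2$. Chaining along a shortest path, we obtain for $\ell\ge1$ and $d_D(x,x')\le\ell$,
$$
\int_{Q_{x'}}|g-(g)_x|+\int_{\partial D\cap U(x',r)}|g-(g)_x|\le C\ell\int_{D\cap U(x,\ell+1)}|\nabla g|. \tag{3.1}
$$

In the rest of this section, $f$ is of class $C^2$ up to the boundary on the part of $D$ under consideration, and $\partial_\nu f=0$ on the corresponding part of $\partial D$. We use two standard estimates:
$$
f(x)\le C\Big(\int_{Q_x}f+\sup_{Q_x}(\Delta f)^-\Big)\quad\text{if }f\ge0, \tag{3.2}
$$
and, for a fixed $q\in(1,\frac d{d-1})$,
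$$
\|\nabla f\|_{L^q(D\cap U(x,cr))}\le C\int_{Q_x}\big(|\nabla f|+|\Delta f|\big). \tag{3.3}
$$
Indeed, flattening the boundary and reflecting evenly gives a uniformly elliptic equation in divergence form in a ball. Then (3.2) is the local boundedness of subsolutions [HL, Theorem 4.1]. For (3.3), subtract the solution of the Dirichlet problem with the same right-hand side, which satisfies Stampacchia's $W^{1,q}$ estimate for $L^1$ data [St]. The remainder solves the homogeneous equation, so local boundedness and Caccioppoli's inequality apply to it.

### 3.2 Control of the gradient by second derivatives

**Definition 3.1.** The *spanning radius* $R(x)$ of $x\in\overline D$ is the infimum of all $R\ge1$ with the following property: for every unit vector $p$, there is $b\in\partial D$ with $d_D(x,b)\le R$ and $|p\cdot\nu(b)|\ge1/R$.

**Lemma 3.2.** *If $R>R(x)$, then*
$$
\int_{Q_x}|\nabla f|\le CR^{d+1}\int_{D\cap U(x,R+1)}|D^2f|.
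$$

**Proof:** Let $p=(\nabla f)_x$. Choose $b\in\partial D$ with $d_D(x,b)\le R$ and $|p\cdot\nu(b)|\ge|p|/R$. The normal is Lipschitz, so $|p\cdot\nu|\ge|p|/(2R)$ on $\partial D\cap U(b,c/R)$. This set has area at least $cR^{1-d}$. On it, the Neumann condition gives $|p\cdot\nu|\le|\nabla f-p|$. Thus (3.1), with $g=\nabla f$ and $x'=b$, yields
$$
cR^{-d}|p|\le CR\int_{D\cap U(x,R+1)}|D^2f|.
$$
The Poincaré inequality on $Q_x$ completes the proof. □

If $\Sigma$ has empty interior, only some second derivatives are available. We write
$$
[f]=|\Delta f|+|\Pi D^2f|.
$$
An *obstacle* is a compact component of $\partial D$ that encloses a region disjoint from $D$. We consider the following condition.

**(O)** There is $R_0\ge1$ such that every point of $\overline D$ lies at inner distance at most $R_0$ from an obstacle of diameter at most $R_0$.

**Lemma 3.3.** *Suppose that $G$ is not isotropic and (O) holds. For every $\eta>0$ there is $C_\eta$ such that, for all $x\in\overline D$,*
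$$
\int_{Q_x}|\nabla f|\le\int_{D\cap U(x,2R_0+3)}\big(\eta|\nabla f|+C_\eta[f]\big).
$$

**Proof:** Suppose not. After translations, there are domains $D_j$ satisfying (A2) and (O), with $0\in\overline{D_j}$, and functions $f_j$ such that
$$
\int_{D_j\cap U(0,r)}|\nabla f_j|=1,\qquad\int_{D_j\cap U(0,2R_0+3)}|\nabla f_j|\le\frac1\eta,\qquad\int_{D_j\cap U(0,2R_0+3)}[f_j]\to0.
$$

*Step 1. Passage to the limit.* The signed distance functions of the $D_j$ are uniformly $C^{1,1}$ near the boundaries. Along a subsequence, the boundaries therefore converge locally in $C^1$ to the boundary of an open set $D_\infty$ satisfying the same ball conditions. We may assume that the obstacles given by (O) converge to a compact connected $C^{1,1}$ hypersurface $\Gamma$, enclosing a region $O$. We may also assume that the paths joining them to $0$ converge.

Let $W$ be the component of $D_\infty\cap U(0,2R_0+2)$ containing $D_\infty\cap U(0,r)$. Following the limiting path, we see that $W$ contains the connected collar
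$$
N=\{w:0<\operatorname{dist}(w,O)<r\}.
$$
After subtracting constants, $f_j$ is bounded in $W^{1,1}_{loc}(W)$, and $\Delta f_j\to0$ in $L^1_{loc}(W)$. Locally, $f_j$ is the sum of a harmonic function and a Newtonian potential tending to $0$ in $W^{1,1}$. A subsequence thus converges in $W^{1,1}_{loc}(W)$ to a harmonic function $f$ with $\Pi D^2f=0$.

By (3.3), the gradients $\nabla f_j$ are uniformly integrable up to the boundary. Hence
$$
\int_{D_\infty\cap U(0,r)}|\nabla f|=1,\qquad\int_N\nabla f\cdot\nabla\zeta=0\quad\text{for }\zeta\in C_c^\infty(\{\operatorname{dist}(\cdot,\Gamma)<r\}). \tag{3.4}
$$

*Step 2. Extension across the obstacle.* We follow [E]. Pick $A\in\mathcal A\setminus\mathbb RI$, so that $A:D^2f=0$. Let $\chi$ be smooth, equal to $0$ near $\overline O$ and to $1$ outside $F=\{\operatorname{dist}(\cdot,O)\le r/2\}$. On $\overline O\cup N$, set
$$
g_1=\Delta(\chi f),\qquad g_2=A:D^2(\chi f).
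$$
These functions are smooth and supported in $F$, and $A:D^2g_1=\Delta g_2$. Their Fourier transforms satisfy $(A\xi\cdot\xi)\,\hat g_1=(\xi\cdot\xi)\,\hat g_2$ on $\mathbb C^d$.

The polynomials $\xi\cdot\xi$ and $A\xi\cdot\xi$ are coprime. For $d\ge3$ the first is irreducible. For $d=2$, a real quadratic form divisible by one of its two conjugate factors is divisible by both. So $\hat g_1/(\xi\cdot\xi)$ is holomorphic outside a variety of codimension two, and is therefore entire.

By the Paley–Wiener theorem [H, Theorem 7.3.2], $g_1=\Delta h$ for some compactly supported $h$, which is smooth. The complement of $F$ is connected and $h$ is harmonic there, so $h=0$ outside $F$. Thus $\tilde f=\chi f-h$ is harmonic on $\overline O\cup N$. It equals $f$ on $N\setminus F$, and hence on $N$.

*Step 3. Conclusion.* The second identity in (3.4) gives $\partial_\nu\tilde f=0$ on $\Gamma$. By Green's formula, $\tilde f$ is constant on $O$. By analyticity, $f$ is constant on $W$. This contradicts the first identity in (3.4). □

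## 4 Reflected $G$-Brownian motion in a fixed domain

The following estimate is the key step. We set $\theta=1/(4d+2)$.

**Proposition 4.1.** *Let $x,y\in\overline D$ and $L\ge1$ satisfy $d_D(x,y)\le L$. Assume one of the following:*

(a) *$\Sigma$ has non-empty interior, and $R(w)\le(L+|w-y|)^\theta$ for all $w\in\overline D$;*

(b) *$G$ is not isotropic, and (O) holds.*

*Then $m(x,y)\le CL^{d+2}$.*

**Proof:** The hypotheses persist when $L$ increases, so we may assume that $L$ exceeds a large constant $L_0$.

*Step 1. A Bellman equation on bounded sets.* For large $k$, take a bounded open set $D_k\subset U(y,2k)$, with $C^\infty$ boundary, that coincides with $D$ in $U(y,k)$. To construct it, write $D=\{\psi>0\}$, where $|\psi|\le1$ is smooth and $\nabla\psi\ne0$ on $\{\psi=0\}$. Let $\zeta\ge0$ be smooth, zero on $U(y,k)$ and equal to $1$ outside $U(y,2k)$. By Sard's theorem, $D_k=\{\psi>\beta\zeta\}$ works for almost every $\beta>1$.

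Let $\kappa\ge0$ be smooth, supported in $U(y,\rho)$ and equal to $1$ on $U(y,\rho/2)$. Put $\kappa_k=\kappa+1/k$. Consider
$$
\Delta u+3=\delta\Phi+2\kappa_ku\ \text{ in }D_k,\qquad\partial_\nu u=0\ \text{ on }\partial D_k,\qquad\Phi=\sqrt{1+|\Pi D^2u|^2}. \tag{4.1}
$$
This is an equation $F(D^2u)=2\kappa_ku$, where $F$ is smooth, concave and uniformly elliptic, and $\kappa_k$ is smooth and positive. By Lieberman and Trudinger [LT], the Neumann problem for such an equation on a smooth bounded domain has a solution of class $C^2$ up to the boundary. We apply this result on each component of $D_k$.

At a minimum point of $u$ we have $\nabla u=0$ and $D^2u\ge0$. This remains true on the boundary, because of the Neumann condition. At such a point $2\kappa_ku\ge F(0)=3-\delta$. Hence $u\ge0$ and $\Delta u\ge-3$.

Integrating (4.1) gives $\int_{D_k}u\le Ck^{d+1}$. Thus $\int|\nabla u|^2=-\int u\Delta u\le Ck^{d+1}$, and
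$$
\int_{D_k}|\nabla u|\le Ck^{d+1/2}. \tag{4.2}
$$

*Step 2. A weighted estimate independent of $k$.* Let $s(w)=L+|w-y|$ and $\phi=(L/s)^{d+1}$. Then $|\nabla\phi|=(d+1)\phi/s$ and $\int_{\mathbb R^d}\phi\le CL^d$. Define
$$
\mathcal I=\int_{D_k}|\nabla\phi||\nabla u|,\qquad\mathcal J=\int_{D_k}\phi\,(\delta\Phi+2\kappa_ku).
$$
Multiplying (4.1) by $\phi$ and integrating by parts, we get
$$
\mathcal J\le CL^d+\mathcal I. \tag{4.3}
$$
The equation also gives $|\Delta u|\le3+\delta\Phi+2\kappa_ku$, so
$$
\int_{D_k}\phi\,[u]\le C(\mathcal J+L^d). \tag{4.4}
$$
We claim that, for large $k$,
$$
\int_{D\cap U(y,k/2)}|\nabla\phi||\nabla u|\le\frac12\mathcal I+CL^{-1/2}\int_{D_k}\phi\,[u]. \tag{4.5}
$$
Take a maximal $r/2$-separated subset $\{x_i\}$ of $\overline D\cap U(y,k/2)$. The sets $Q_{x_i}$ cover $D\cap U(y,k/2)$.

In case (a), apply Lemma 3.2 at $x_i$ with $R_i=2s(x_i)^\theta$. The balls $U_i=U(x_i,R_i+1)$ lie in $U(y,k)$ for large $k$. Since $L\ge L_0$, the functions $s$ and $\phi$ vary by a bounded factor on each $U_i$. Hence
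$$
\int_{Q_{x_i}}|\nabla\phi||\nabla u|\le C\int_{D\cap U_i}s^{-1+\theta(d+1)}\phi\,|D^2u|.
$$
A point $w$ belongs to at most $Cs(w)^{\theta d}$ of the $U_i$. Moreover $-1+\theta(2d+1)=-\frac12$ and $|D^2u|\le[u]$. Summing over $i$ gives (4.5).

In case (b), summing Lemma 3.3 in the same way bounds the left side of (4.5) by $C\eta\mathcal I+CC_\eta L^{-1}\int\phi[u]$. We choose $\eta$ with $C\eta\le\frac12$. The claim is proved.

By (4.2), the contribution to $\mathcal I$ from outside $U(y,k/2)$ is at most $CL^{d+1}k^{-3/2}$. Combining this with (4.3)–(4.5), we find for large $k$
$$
\mathcal I\le CL^{-1/2}(\mathcal I+L^d)+1.
$$
For $L_0$ large, the term containing $\mathcal I$ can be absorbed. We conclude that
$$
\mathcal I+\mathcal J\le CL^d. \tag{4.6}
$$

*Step 3. A pointwise bound.* On $U(y,L+1)$ we have $\phi\ge c$ and $|\nabla\phi|\ge c/L$. So (4.6) gives
$$
\int_{D\cap U(y,\rho/2)}u\le CL^d,\qquad\int_{D\cap U(y,L+1)}|\nabla u|\le CL^{d+1}.
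$$
The Poincaré inequality yields $(u)_y\le CL^{d+1}$, and then (3.1) yields $\int_{Q_x}u\le CL^{d+2}$. Since $u\ge0$ and $\Delta u\ge-3$, (3.2) gives $u(x)\le CL^{d+2}$.

*Step 4. Construction of the measure.* Define
$$
a=I-\delta\,\frac{\Pi D^2u}{\Phi}.
$$
This function is continuous and takes values in $\Sigma$. By (4.1),
$$
a:D^2u=\Delta u-\delta\Phi+\delta/\Phi\le2\kappa_ku-2.
$$
Extend $a$ to a continuous $\Sigma$-valued function on $\mathbb R^d$. The equation $dB_t=a(X^x_t)^{1/2}dW_t$, with $W$ a standard Brownian motion, has a bounded coefficient that is a continuous non-anticipating functional of $B$. It therefore has a weak solution [SV, Section 6.1], whose law $P_k$ belongs to $\mathcal P$.

Let $\sigma_j=j\wedge\tau_y\wedge\inf\{t:|X_t-y|\ge j\}$. Before $\tau_y$ we have $\kappa(X)=0$. For $j<k$, Itô's formula for $e^{-t/k}u(X_t)$ gives
$$
e^{-j/k}E^{P_k}[\sigma_j]\le u(x)\le CL^{d+2}.
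$$
Let $P\in\mathcal P$ be a weak limit point of $(P_k)$. Since $\sigma_j$ is lower semicontinuous on $\Omega$, we have $E^P[\sigma_j]\le CL^{d+2}$. Letting $j\to\infty$ completes the proof. □

**Theorem 4.2.** *Assume (A1), (A2) and one of the following:*

(a) *$\Sigma$ has non-empty interior, and $R(x)\le R_0$ for all $x\in\overline D$;*

(b) *$G$ is not isotropic, and (O) holds.*

*Then, for all $x,y\in\overline D$,*
$$
c\,d_D(x,y)-C\le m(x,y)\le C\,(1+d_D(x,y)).
$$

**Proof:** On a shortest path, take points $x=y_0,\dots,y_N=y$ with $d_D(y_i,y_{i+1})\le1$ and $N\le1+d_D(x,y)$. Proposition 4.1, with $L=5\vee R_0^{1/\theta}$, gives $m(w,y_{i+1})\le C$ for $w\in S(y_i)$. The upper bound follows from (2.3).

For the lower bound, let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|X-X_{\sigma_i}|=r/2$. Lemma 2.1 (1) gives $E^P[\sigma_{i+1}-\sigma_i]\ge c$ for every $P\in\mathcal P$. Up to time $\sigma_N$ we have $d_D(x,X_t)\le4rN$. Hence $\tau_y\ge\sigma_N$ whenever $4r(N+1)<d_D(x,y)$. □

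**Remark 4.3.** Some condition on the normals is necessary. If $D$ is invariant under translations along $p$, then $p\cdot X$ is a martingale under every $P\in\mathcal P$.

The condition on $G$ in (b) is necessary as well. The proof is the usual exponential weight argument for reversible processes.

**Proposition 4.4.** *If $G$ is isotropic, then for all $x\in\overline D$ and $n\ge1$,*
$$
\bar C\Big(\sup_{t\le n}|X^x_t-x|\ge3n^{3/4}\Big)\le Ce^{-cn^{1/4}}.
$$

**Proof:** We may assume that $n$ is large. Take $D_k$ as above, centred at $x$, with $k=4n$. Let $0\le g\le1$ be smooth, equal to $0$ on $U(x,n^{3/4})$ and to $1$ outside $U(x,2n^{3/4})$. Solve $\Delta f=\frac2n(f-g)$ in $D_k$ with the Neumann condition. Then $0\le f\le1$.

Testing with $\phi f$, where $\phi=\exp(-|\cdot-x|/\sqrt n)$, gives $\int\phi f^2\le\frac43\int\phi g^2$. As $f$ is subharmonic near $x$, (3.2) gives $f(x)\le Ce^{-cn^{1/4}}$. The same argument for $1-f$, centred at any $w\in\overline D$ with $|w-x|=3n^{3/4}$, gives $f(w)\ge\frac12$.

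Every matrix in $\Sigma$ has the form $\alpha I$ with $\alpha\le\Lambda$. So $e^{-\Lambda t/n}f(X_t)$, stopped on leaving $U(x,3n^{3/4})$, is a supermartingale under every $P\in\mathcal P$. Optional stopping gives the result. □

## 5 Reflected $G$-Brownian motion in a random domain

### 5.1 Formulation

From now on $D$ is random and satisfies (A2) with a deterministic $r_0$. The space of domains carries the $\sigma$-field generated by the maps $D\mapsto\operatorname{dist}(x,D)$. For $z\in\mathbb Z^d$, let $\hat z$ be the lexicographically first among the points of $\overline D$ nearest to $z$. Set
$$
E_z=\{x\in\overline D:|x-z|\le|\hat z-z|+d\},\qquad\ell_z=1+|\hat z-z|+\sup_{x,y\in E_z}d_D(x,y).
$$
The set $E_z$ contains $S(\hat z)$, the set $\overline D\cap(z+[0,1]^d)$, and the points $\hat z'$ for all lattice neighbours $z'$ of $z$. We assume:

**(A3)** The law of $D$ is invariant and ergodic under the translations of $\mathbb Z^d$.

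**(A4)** The variable $\ell_0$ has finite moments of all orders.

**(A5)** Either (a) $\Sigma$ has non-empty interior and $R(\hat0)$ has finite moments of all orders, or (b) $G$ is not isotropic and (O) holds with a deterministic $R_0$.

In this section $c$ and $C$ may also depend on the law of $D$. The constant $C_D$ may depend on its realization.

**Example 5.1.**

(1) Remove from $\mathbb R^d$ the closed balls of radius $1/4$ centred at the points of a stationary ergodic subset of $\mathbb Z^d$. Then $\ell_0$ is bounded. If the distance from $0$ to that subset has all moments, so does $R(\hat0)$. If this distance is bounded, (O) holds.

(2) Take the infinite cluster of supercritical Bernoulli bond percolation on $\mathbb Z^d$. Replace its vertices by balls of radius $1/4$ and its edges by tubes of radius $1/10$, and smooth all junctions in one fixed way. Then $R$ is bounded. The probability that a box of side $n$ misses the cluster decays at least exponentially in $n$ [G]. By the estimate of Antal and Pisztora [AP], applied through a third point of the cluster at distance of order $n$, the same holds for the probability that two cluster points in the box are at chemical distance more than $Cn$. Thus (A4) holds.

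The travel times are measurable in $D$. Indeed, $X$ is the limit of the projection scheme of [S], and $\tau_y$ is the increasing limit of the bounded continuous functionals
$$
\int_0^j1\wedge\Big(j\min_{s\le t}(|X_s-y|-\rho)^+\Big)\,dt.
$$
By compactness, the minimum over $\mathcal P$ commutes with this limit. For each $j$, it can be computed on a countable dense subset of $\mathcal P$. By lower semicontinuity, suprema of $m(\cdot,y)$ over the sets $S(w)$ can be computed on rational points.

### 5.2 Some a priori estimates

**Lemma 5.2.** *There is a stationary field $Y_z\ge\ell_z$, with finite moments of all orders, such that $m(x,y)\le Y_z$ for $x,y\in E_z$. For almost every $D$, all $z\in\mathbb Z^d$ and all $x,y\in\overline D$,*
$$
|\hat z-z|\le Y_z\le C_D(1+|z|)^{1/8}, \tag{5.1}
$$
$$
m(x,y)\le C_D(1+|x-y|)(1+|x|+|y|)^{1/8}. \tag{5.2}
$$

**Proof:** In case (b), put $L_z=\ell_z$. In case (a), put $Z_z=(R(\hat z)+\ell_z)^{1/\theta}$ and
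$$
L_z=\ell_z+d+\sup_{z'\in\mathbb Z^d}\big(Z_{z'}-|z'-z|\big)^+.
$$
Replacing the supremum by a sum bounds its $q$-th moment by $C$ times the $(q+d)$-th moment of $Z_0$. If $y\in E_z$ and $w\in\overline D\cap(z'+[0,1]^d)$, then
$$
R(w)\le Z_{z'}^\theta\le(L_z+|w-y|)^\theta.
$$
In both cases, Proposition 4.1 therefore applies to $x,y\in E_z$ with $L=L_z$. We take $Y_z=CL_z^{d+2}$.

The Borel–Cantelli lemma gives (5.1). If $z_0,\dots,z_N$ is a nearest neighbour path, $x\in E_{z_0}$ and $y\in E_{z_N}$, then (2.3) gives $m(x,y)\le\sum_iY_{z_i}$. This proves (5.2). □

The process cannot in general be steered to a given point. Thus (2.3) alone does not exclude that some starting points are much better than their neighbours. We exclude this by coupling.

**Lemma 5.3.** *For almost every $D$ and all $x,x',y\in\overline D$,*
$$
|m(x,y)-m(x',y)|+|m(y,x)-m(y,x')|\le C_D(1+|x-x'|)(1+|x|+|x'|)^{1/8}.
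$$

**Proof:** The bound on the second term follows from (2.3) and (5.2). For the first, fix $y$ and write
$$
h=m(\cdot,y),\qquad w(x)=\sup_{S(x)}h-h(x),\qquad w^*(x,s)=\sup_{|x'-x|\le s}w(x').
$$
Let $k(x)$ stand for $C_D(1+|x|)^{1/8}$, with a constant that may change but does not depend on $y$. By (2.3),
$$
h(x')-h(x)\le m(x',x)+w(x),\qquad x,x'\in\overline D. \tag{5.3}
$$
It therefore suffices to prove $w(x)\le k(x)$.

If $|x-y|\le r$, this follows from (5.2).

Suppose next that $x$ is deep and $|x-y|>r$. Let $x'\in S(x)$, and let $P$ be optimal for $m(x,y)$. Apply Lemma 2.2 with $e=x'-x$. Up to time $\sigma$, neither $X=x+B$ nor $X'=x'+B'$ touches $\partial D$, and $X$ does not enter $S(y)$. By (2.1) for $X'$ and (2.2) for $X$,
$$
h(x')-h(x)\le E^P[h(X'_\sigma)-h(X_\sigma)].
$$
The difference on the right vanishes with probability at least $\frac12$. Otherwise we bound it by (5.3). Hence
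$$
w(x)\le k(x)+\tfrac12w^*(x,r)\quad\text{if $x$ is deep or }|x-y|\le r. \tag{5.4}
$$

Now let $x$ be arbitrary, with $P$ again optimal. Let $\sigma$ be the first time at which $X$ is deep, belongs to $S(y)$, or is at distance $R_1$ from $x$. By Lemma 2.1, $E^P|X_\sigma-x|\le C$ independently of $R_1$. We fix $R_1$ so that the third alternative has probability at most $\frac12$. By (2.2), $h(x)\ge E^Ph(X_\sigma)$. So for $x'\in S(x)$, (5.3) gives
$$
h(x')-h(x)\le E^P[m(x',X_\sigma)+w(X_\sigma)].
$$
With probability at least $\frac12$, (5.4) applies at $X_\sigma$. Therefore
$$
w(x)\le k(x)+\tfrac34w^*(x,R_1+r).
$$
For fixed $y$, the function $w$ has polynomial growth by (5.2). Iterating, we obtain
$$
w(x)\le C_D\sum_{j\ge0}\big(\tfrac34\big)^j\big(1+|x|+j(R_1+r)\big)^{1/8}\le k(x).\qquad\square
$$

### 5.3 Shape theorem

**Theorem 5.4.** *Assume (A1)–(A5). There is a deterministic sublinear function $\mu$ on $\mathbb R^d$, with $c|v|\le\mu(v)\le C|v|$, such that for almost every $D$,*
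$$
\lim_{n\to\infty}\frac1n\sup_{x,y\in\overline D\cap U(0,n)}|m(x,y)-\mu(y-x)|=0.
$$

**Proof:** Define $\hat m(z,z')=\sup_{x\in S(\hat z)}m(x,\hat z')$. This family is stationary and vanishes on the diagonal. It satisfies the triangle inequality by (2.3), and $\hat m(z,z')\le Y_z$ when $z,z'$ are neighbours.

*Step 1. Limits along rays.* By Kingman's theorem [K], $\hat m(0,jz)/j$ converges almost surely and in $L^1$ as $j\to\infty$. By (5.1), the limit $\mu(z)$ is invariant under all lattice translations of $D$. It is thus deterministic. Taking expectations shows that $\mu$ is subadditive, positively homogeneous and at most $C|z|$. It therefore extends to a sublinear function on $\mathbb R^d$. Lemma 2.1 gives $m(x,y)\ge c|x-y|-C$, so $\mu(v)\ge c|v|$.

*Step 2. Equicontinuity.* Let $\mathbb L_n=\mathbb Z^d\cap[-n,n]^d$. Across an edge $\{w,w'\}$, the function $\hat m(z,\cdot)$ changes by at most $Y_w+Y_{w'}$. Apply Morrey's inequality with exponent $2d$ to its piecewise affine interpolation, and then the ergodic theorem. Almost surely, for all large $n$ and all $z,z'\in\mathbb L_n$,
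$$
\hat m(z,z')\le C|z-z'|^{1/2}\Big(\sum_{w\in\mathbb L_n}Y_w^{2d}\Big)^{1/(2d)}\le C\sqrt{n|z-z'|}. \tag{5.5}
$$
Fix an integer $N$. For large $n$, every point of $\mathbb L_n$ is within $Cn/N$ of a point $\lfloor n/N\rfloor w$ with $w\in\mathbb L_N$. Using Step 1 and (5.5), and then letting $N\to\infty$, we get
$$
\max_{z\in\mathbb L_n}|\hat m(0,z)-\mu(z)|=o(n)\quad\text{almost surely.}
$$

*Step 3. Moving the starting point.* Fix $\eta\in(0,1)$. For $n_0$ large, the event $\mathcal E$ that the last maximum is at most $\eta n$ for all $n\ge n_0$ has positive probability. By the ergodic theorem, almost surely for large $n$, each $z\in\mathbb L_n$ is within $\eta n$ of some $w\in\mathbb L_n$ with $D-w\in\mathcal E$. For $z'\in\mathbb L_n$ we then have $|\hat m(w,z')-\mu(z'-w)|\le2\eta n$. By (5.5),
$$
|\hat m(z,z')-\mu(z'-z)|\le C\sqrt\eta\,n.
$$
Let $\eta\to0$ along a sequence. Finally, each point of $\overline D\cap(z+[0,1]^d)$ is within $2\sqrt d$ of $\hat z$. So Lemma 5.3 allows us to replace $\hat m$ by $m$, with an error $O(n^{1/8})$. □

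We define
$$
V=\{v\in\mathbb R^d:\mu(v)\le1\}.
$$
It is a deterministic compact convex set, with $0$ in its interior.

### 5.4 Law of large numbers

The shape theorem concerns expected times. The next lemma turns it into a statement about paths.

**Lemma 5.5.** *There is a constant $M$ such that, for almost every $D$, all large integers $n$ and all $x\in\overline D$ with $|x|\le n$, the following hold.*

1. *Outside a set of capacity at most $n^{-2}$, we have $\sup_{t\le n}|X^x_t|\le Mn$ and*
$$
m(X_s,X_t)\le t-s+n^{3/4},\qquad0\le s\le t\le n.
$$
2. *If $m(x,y)\le n$ and $P$ is optimal for $m(x,y)$, then $E^P|\tau_y-m(x,y)|\le5n^{3/4}$.*

**Proof:** Fix $P\in\mathcal P$ and $q\ge2$. The constants below may depend on $q$, but not on $P$. By Lemma 2.1, outside an event of probability $Cn^{1-q/8}$, we have $\sup_{t\le n}|X_t|\le Mn$, and $X$ oscillates by at most $n^{1/8}$ on each interval $[j,j+1]$ with $j<n$.

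Fix $y$ and put $h=m(\cdot,y)$. By conditioning and (2.1), $(h(X_j)+j)_{0\le j\le n}$ is a submartingale. By Lemmas 2.1 and 5.3, its increments have $L^q$ norm at most $C_Dn^{1/8}$. By Burkholder's inequality, the maximum modulus of the martingale in its Doob decomposition has $L^q$ norm at most $C_Dn^{5/8}$. Thus, outside an event of probability $C_Dn^{-q/24}$,
$$
h(X_i)\le h(X_j)+j-i+2n^{2/3},\qquad0\le i\le j\le n. \tag{5.6}
$$
We impose (5.6) for all $y=\hat z$ with $|z|\le2Mn$. For $q$ and $n$ large, the total exceptional probability is at most $n^{-2}$. The exceptional event can be described as the failure of the displayed path properties, so it does not depend on $P$.

Given $s\le t\le n$, take $i=\lfloor s\rfloor$, $j=\lfloor t\rfloor$, and $z$ such that $X_t\in z+[0,1]^d$. By (5.2) and Lemma 5.3, both $h(X_j)$ and $|h(X_i)-m(X_s,X_t)|$ are at most $C_Dn^{1/4}$. This proves (1).

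For (2), consider a path outside the exceptional set. If $\tau_y>n$, then $\tau_y\ge m(x,y)$. Otherwise (1) and Lemma 5.3 give $\tau_y\ge m(x,y)-2n^{3/4}$. Hence
$$
E^P[(\tau_y-m(x,y))^-]\le2n^{3/4}+n^{-1}.
$$
Since $E^P\tau_y=m(x,y)$, the positive part has the same expectation. □

By Theorem 5.4, outside the exceptional set of Lemma 5.5 (1),
$$
\mu(X_t-X_s)\le t-s+o(n),\qquad0\le s\le t\le n, \tag{5.7}
$$
where the error term depends only on $n$ and $D$.

For $x\in\mathbb R^d$ and $T>0$, let $\mathcal K_x$ be the set of Lipschitz paths $\gamma:[0,T]\to\mathbb R^d$ with $\gamma_0=x$ and $\dot\gamma\in V$ almost everywhere. The last condition is equivalent to $\mu(\gamma_t-\gamma_s)\le t-s$ for $s\le t$. We can now state our main result.

**Theorem 5.6.** *Assume (A1)–(A5). For almost every $D$, the following hold.*

1. *Let $T>0$, let $x_\varepsilon\in\varepsilon\overline D$ converge to $x$, and set $X^\varepsilon_t=\varepsilon X^{x_\varepsilon/\varepsilon}_{t/\varepsilon}$. For every bounded continuous function $\Psi$ on $C([0,T];\mathbb R^d)$,*
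$$
\lim_{\varepsilon\to0}\bar{\mathbb E}[\Psi(X^\varepsilon)]=\max_{\gamma\in\mathcal K_x}\Psi(\gamma).
$$
2. *For every $x\in\overline D$, we have $\operatorname{dist}(X^x_t/t,V)\to0$ quasi-surely as $t\to\infty$.*
3. *For every $x\in\overline D$ and every $v\in\partial V$, there is $P\in\mathcal P$ such that $X^x_t/t\to v$, $P$-almost surely.*

**Proof:** *Upper bound in (1).* Apply (5.7) with $n=\lceil(T+1+|x|)/\varepsilon\rceil$. There are numbers $\eta_\varepsilon\to0$ such that, outside a set whose capacity tends to $0$,
$$
\mu(X^\varepsilon_t-X^\varepsilon_s)\le t-s+\eta_\varepsilon,\qquad0\le s\le t\le T+1. \tag{5.8}
$$
Since $\mu(v)\ge c|v|$, any sequence of paths starting from $x_\varepsilon$ and satisfying (5.8), with $\varepsilon\to0$, has a subsequence converging uniformly to an element of $\mathcal K_x$. This gives the upper bound.

*Lower bound in (1).* Every point of $V$ is a convex combination of two points of $\partial V$. So the polygonal paths with velocities in $\partial V$ are dense in $\mathcal K_x$. Fix such a path $\gamma$. Take a partition $0=t_0<\dots<t_N=T$, of mesh at most $\eta$, on whose intervals $\gamma$ is affine. Then
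$$
\mu(\gamma_{t_{i+1}}-\gamma_{t_i})=t_{i+1}-t_i.
$$
By (5.1), there are points $y_i=y_i(\varepsilon)\in\overline D$ with $y_0=x_\varepsilon/\varepsilon$ and $\varepsilon y_i\to\gamma_{t_i}$.

Define $P_\varepsilon\in\mathcal P$ by pasting optimal measures for reaching $S(y_1),\dots,S(y_N)$ in turn, followed by the Wiener measure. Let $\sigma_0=0$, and let $\sigma_i$ be the successive arrival times. By Theorem 5.4,
$$
\varepsilon\,m(X_{\sigma_i},y_{i+1})\to t_{i+1}-t_i
$$
uniformly. Lemma 5.5 (2) then gives $E^{P_\varepsilon}|\varepsilon\sigma_i-t_i|\to0$. Also $\varepsilon X_{\sigma_i}\to\gamma_{t_i}$. Together with (5.8), this shows that
$$
P_\varepsilon\Big(\sup_{t\le T}|X^\varepsilon_t-\gamma_t|\le C\eta\Big)\to1.
$$
As $\eta$ is arbitrary, $\liminf\bar{\mathbb E}[\Psi(X^\varepsilon)]\ge\Psi(\gamma)$.

*Proof of (2).* The capacities in Lemma 5.5 (1) are summable. Hence, quasi-surely, (5.7) holds for all large $n$. Taking $s=0$ and $n=\lceil t\rceil$ gives $\limsup_t\mu(X_t/t)\le1$.

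*Proof of (3).* Let $\beta(t)$ be the supremum over $n\ge t$ of the normalized error in Theorem 5.4, so that $\beta(t)\downarrow0$. Starting from a large $t_0$, define
$$
t_{j+1}=t_j+t_j\max\big(\sqrt{\beta(t_j)},\,t_j^{-1/8}\big).
$$
Then $t_j\to\infty$, $t_{j+1}/t_j\to1$ and $t_j\beta(t_j)=o(t_{j+1}-t_j)$. Moreover,
$$
\sum_jt_j^{-1/4}\le\sum_j(t_{j+1}-t_j)\,t_j^{-9/8}<\infty.
$$
Let $y_j$ be a point of $\overline D$ nearest to $t_jv$. By (5.1), $|y_j-t_jv|\le C_Dt_j^{1/8}$. Let $P\in\mathcal P$ be obtained by pasting optimal measures for reaching $S(y_0),S(y_1),\dots$ in turn, with arrival times $\sigma_j$. Since $\mu(v)=1$, Theorem 5.4 gives
$$
h_j:=m(X_{\sigma_j},y_{j+1})=(1+o(1))(t_{j+1}-t_j).
$$
By Lemma 5.5 (2), $E^P|\sigma_{j+1}-\sigma_j-h_j|\le Ct_j^{3/4}$. Therefore
$$
\sum_j\frac{|\sigma_{j+1}-\sigma_j-h_j|}{t_j}<\infty,\qquad P\text{-almost surely.}
$$
Kronecker's lemma gives $\sigma_j/t_j\to1$, and so $X_{\sigma_j}/\sigma_j\to v$. For $\sigma_j\le t\le\sigma_{j+1}$, (5.7) gives $|X_t-X_{\sigma_j}|=o(t)$ almost surely. The proof is complete. □

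For $\varphi$ bounded and uniformly continuous, set
$$
u^\varepsilon(t,x)=\bar{\mathbb E}\big[\varphi\big(\varepsilon X^{x/\varepsilon}_{t/\varepsilon}\big)\big],\qquad t\ge0,\ x\in\varepsilon\overline D.
$$
This is the value function whose Bellman equation is (1.2), with initial datum $\varphi$.

**Corollary 5.7.** *Assume (A1)–(A5). For almost every $D$, every such $\varphi$ and every $T>0$,*
$$
\lim_{\varepsilon\to0}\ \sup_{t\le T,\ x\in\varepsilon\overline D,\ |x|\le T}\Big|u^\varepsilon(t,x)-\max_{v\in V}\varphi(x+tv)\Big|=0.
$$
*The limit is the viscosity solution of $\partial_tu=H(\nabla u)$, $u(0,\cdot)=\varphi$, where $H(p)=\max_{v\in V}p\cdot v\ge c|p|$.*

**Proof:** By compactness, it suffices to consider $(t_\varepsilon,x_\varepsilon)\to(t,x)$. By (5.8), we may replace $t_\varepsilon$ by $t$. We then apply Theorem 5.6 (1) with $\Psi(\gamma)=\varphi(\gamma_t)$. The last assertion is the Hopf–Lax formula. □

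**Remark 5.8.** Under (A1)–(A4) and (O) with a deterministic $R_0$, Theorem 5.6 and Proposition 4.4 give a complete alternative. If $G$ is isotropic, then $X_t/t\to0$ quasi-surely. For every other $G$, a positive speed is attained in every direction. This includes the case where $\Sigma$ is an arbitrarily short segment, for instance when a single variance or a single correlation is uncertain.

**Remark 5.9.** After a linear change of variables, the results cover reflection along $a_0\nu$ for any $a_0$ in the relative interior of $\Sigma$. The presence of such a reversible reference model is used in the integration by parts (4.3). We do not treat sets $\Sigma$ without one, and the proof gives no rate of convergence.

## References

[AP] P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, *Ann. Probab.* 24 (1996).

[AS] S. N. Armstrong and P. E. Souganidis, Stochastic homogenization of Hamilton–Jacobi and degenerate Bellman equations in unbounded environments, *J. Math. Pures Appl.* 97 (2012).

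[AT] S. N. Armstrong and H. V. Tran, Stochastic homogenization of viscous Hamilton–Jacobi equations and applications, *Anal. PDE* 7 (2014).

[BMM] R. Bazaes, A. Mielke and C. Mukherjee, Degenerate diffusions on continuum percolation and Hamilton–Jacobi–Bellman equations, arXiv:2606.09691.

[BLP] A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.

[BB] N. Berger and M. Biskup, Quenched invariance principle for simple random walk on percolation clusters, *Probab. Theory Related Fields* 137 (2007).

[BS] D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete Time Case*, Academic Press, 1978.

[B] D. Boivin, First passage percolation: the stationary case, *Probab. Theory Related Fields* 86 (1990).

[CSW] L. A. Caffarelli, P. E. Souganidis and L. Wang, Homogenization of fully nonlinear, uniformly elliptic and parabolic partial differential equations in stationary ergodic media, *Comm. Pure Appl. Math.* 58 (2005).

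[CS] P. Cardaliaguet and P. E. Souganidis, Homogenization and enhancement of the $G$-equation in random environments, *Comm. Pure Appl. Math.* 66 (2013).

[DHP] L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, *Potential Anal.* 34 (2011).

[DNS] Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, *Stochastic Process. Appl.* 122 (2012).

[E] L. Ehrenpreis, A new proof and an extension of Hartogs' theorem, *Bull. Amer. Math. Soc.* 67 (1961).

[G] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.

[HL] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Amer. Math. Soc., 2011.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[K] J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, *J. Roy. Statist. Soc. Ser. B* 30 (1968).

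[KRV] E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, Stochastic homogenization of Hamilton–Jacobi–Bellman equations, *Comm. Pure Appl. Math.* 59 (2006).

[LY] K.-A. Lee and M. Yoo, The viscosity method for the homogenization of soft inclusions, *Arch. Ration. Mech. Anal.* 206 (2012).

[Li] H. Li, Reflected stochastic differential equations driven by $G$-Brownian motion with nonlinear constraints, arXiv:2604.22130.

[LT] G. M. Lieberman and N. S. Trudinger, Nonlinear oblique boundary value problems for nonlinear elliptic equations, *Trans. Amer. Math. Soc.* 295 (1986).

[L] Y. Lin, Stochastic differential equations driven by $G$-Brownian motion with reflecting boundary conditions, *Electron. J. Probab.* 18 (2013).

[LH] Y. Lin and A. Soumana Hima, Reflected stochastic differential equations driven by $G$-Brownian motion in non-convex domains, *Stoch. Dyn.* 19 (2019).

[LR] T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, *Ann. Probab.* 14 (1986).

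[LSo] P.-L. Lions and P. E. Souganidis, Homogenization of "viscous" Hamilton–Jacobi equations in stationary ergodic media, *Comm. Partial Differential Equations* 30 (2005).

[LSz] P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* 37 (1984).

[OS] H. Osada and T. Saitoh, An invariance principle for non-symmetric Markov processes and reflecting diffusions in random domains, *Probab. Theory Related Fields* 101 (1995).

[P] S. Peng, *Nonlinear Expectations and Stochastic Calculus under Uncertainty*, Springer, 2019.

[S] Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, *Probab. Theory Related Fields* 74 (1987).

[St] G. Stampacchia, Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, *Ann. Inst. Fourier* 15 (1965).

[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

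[T] H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, *Hiroshima Math. J.* 9 (1979).
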